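\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Imm}{\mathit{Imm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\colim}{colim}

\title{String topology of spaces of regular loops in a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
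We study the integral loop homology of the space of immersions of the circle
into a closed oriented manifold $M$ of dimension $d\geq4$ with $w_{d-1}(M)=0$,
for instance a simply connected one. It is the Hochschild cohomology of an
explicit deformation of the chains on $\Omega(M\times S^{d-1})$, with parameter
$\chi(M)$. We determine the Batalin-Vilkovisky algebra when $\chi(M)=0$ and
$d\geq5$, and for all spheres and complex, quaternionic and octonionic
projective spaces of dimension at least $4$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the homology of the space $\Imm(S^1,M)$ of regular loops
in a closed oriented $d$-manifold $M$. By a theorem of Smale \cite{Sm}, this
space is weakly equivalent to the free loop space $\cL UM$ of the unit tangent
bundle. Hence
\[
\bH_*(\Imm(S^1,M)):=H_{*+2d-1}(\Imm(S^1,M);\Z)
\]
is a Batalin-Vilkovisky (BV) algebra \cite{CS}, whose operator $\Delta$ comes
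from the rotation of the circle. Chataur and Le Borgne \cite{CL} computed the
underlying ring for $M=S^d$, $d\geq4$, by comparing three spectral sequences.
We strengthen their theorem in two directions: we replace the sphere by a
general manifold, and we compute the bracket and $\Delta$ as well as the product.

Throughout, \emph{$M$ is a smooth, closed, connected, oriented manifold of
dimension $d\geq4$ with $w_{d-1}(M)=0$}. The last condition is automatic if $M$
is simply connected or if $d\not\equiv1\pmod 4$. We write $\chi$ for the Euler
characteristic and $M=M_0\cup\mathbb D$, where $\mathbb D$ is a closed disc and
$M_0$ is the complement of its interior. The hypothesis gives a splitting
$TM_0=\mathbb R^2\oplus F$ (see \ref{away}).

The method is the following. We replace each fibre of $UM\to M$ by its category
of local systems. The resulting bundle of categories is trivial over $M_0$,
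and its clutching function along $\partial\mathbb D$ is the integer $\chi$.
This gives the product and the bracket. The operator $\Delta$ also depends on
the position of the constant loops in this model, and there other
characteristic classes appear.

Let $A_0$ be a $\Z$-free differential graded algebra (dga) quasi-isomorphic to
$C_*(\Omega M_0)$. Let $\omega\in A_0$ be a cycle representing the image of a
generator of $H_{d-2}(\Omega\partial\mathbb D)$. The free extension
$A=A_0\langle z\rangle$ with $\delta z=\omega$ is the Adams-Hilton model of
$C_*(\Omega M)$. Let $T$ be the tensor algebra on one generator $u$ of degree
$d-2$.

\begin{thm}\label{model}
Let $Q$ be the graded algebra $A\otimes T$, with the differential which extends
that of $A_0$ and satisfies
\[
\delta u=0,\qquad \delta z=\omega+\chi u .
\]
Then $Q$ is quasi-isomorphic to $C_*(\Omega UM)$ as a dga, and
$\bH_*(\Imm(S^1,M))\cong HH^\bullet(Q)$ as Gerstenhaber algebras. In particular,
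for every commutative ring $k$ in which $\chi=0$ there is an isomorphism of
Gerstenhaber algebras
\[
\bH_*(\Imm(S^1,M);k)\cong\bH_*(\cL(M\times S^{d-1});k).
\]
\end{thm}

The differential is well defined, since $u$ is central for $d$ even and
$\chi=0$ for $d$ odd.

In the next statement $H^i(M)$ is embedded in $\bH_{-i}(\cL M)$ by Poincar\'e
duality and constant loops, and $\beta$ is the integral Bockstein. For $d$ even
we write $\bH_*(\cL S^{d-1})=\Lambda(x)\otimes\Z[u]$, with $|x|=1-d$ and
$|u|=d-2$. For $d$ odd, $\bar u$ is the non-zero element of
$\bH_{d-2}(\cL S^{d-1};\F_2)$.

\begin{thm}\label{zero}
Suppose that $\chi=0$ and $d\geq5$. As a BV algebra, $\bH_*(\Imm(S^1,M))$ is
isomorphic to the ring $\bH_*(\cL(M\times S^{d-1}))$ equipped with the operator
$a\mapsto\tau^{-1}\Delta(\tau a)$, where
\[
\tau=\begin{cases}
1+\beta\big(w_{d-3}(M)\times\bar u\big)& d\text{ odd},\\[2pt]
1+e(F)\times u+\beta w_{d-4}(M)\times xu^2& d\text{ even},
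\end{cases}
\]
for a suitable choice of the sign of the generator $u$.
\end{thm}

The even spheres, $\mathbb CP^n$, $\mathbb HP^n$ and $\mathbb OP^2$ have
$\chi\neq0$. One formula covers them all.

\begin{thm}\label{cross}
Suppose that $M$ is simply connected and $H^*(M;\Z)=\Z[y]/(y^{n+1})$, with $y$
of even degree $m$ and $d=nm\geq4$. Put $N=n+1$. Then $\bH_*(\Imm(S^1,M))$ is
isomorphic to the BV algebra
\[
\cB=\frac{\Z[y,t,u]\otimes\Lambda(p,q)}
{y^{n-1}\cdot(y^2,\ Ny,\ nNu,\ yp,\ Nq,\ yq-nup,\ pq)},
\]
where $|y|=-m$, $|t|=Nm-2$, $|u|=nm-2$, $|p|=1-Nm$, $|q|=-1$, and where
$\Delta$ is defined as follows. Let $p$ and $q$ act on $\Z[y,t,u]$ as the
vector fields
\[
p=N\partial_t-y\partial_u,\qquad q=y\partial_y-(nu+yt)\partial_u .
\]
Then for $f\in\Z[y,t,u]$,
\begin{align*}
\Delta(f)&=0, & \Delta(fq)&=q(f)+(1-n)f,\\
\Delta(fp)&=p(f), & \Delta(fpq)&=p(f)\,q-\big(q(f)+(1-n)f\big)\,p .
\end{align*}
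\end{thm}

\noindent{\bf Remarks.}

(1) For $M=S^{2r}$, take $n=1$ in Theorem \ref{cross} and forget $\Delta$. This
gives the even case of the main theorem of \cite{CL}, whose generators
$x,y,k,\alpha,\beta$ are our $p,y,q,u,t$. For $M=S^{2r+1}$ we have $\tau=1$, so
\[
\bH_*(\Imm(S^1,S^{2r+1}))\cong\bH_*(\cL S^{2r+1})\otimes\bH_*(\cL S^{2r})
\qquad(r\geq2)
\]
as BV algebras. Both factors were computed by Menichi \cite{Men}, and the
underlying ring is the odd case of \cite{CL}.

(2) Integral BV algebras are known for spheres \cite{Men}, complex Stiefel
manifolds \cite{Ta}, compact Lie groups \cite{H1,Mu} and the projective spaces
themselves \cite{H2,CM}. Meier \cite{Mei} studied loop homology rings of certain
sphere bundles over spheres. We know of no earlier integral computation for
unit tangent bundles of general manifolds, nor of $\Delta$ for the family $US^d$.

(3) The unit $\tau$ cannot be omitted. For $M=SU(3)/SO(3)$, the loop homologies
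of $UM$ and $M\times S^4$ are isomorphic as Gerstenhaber algebras but not as BV
algebras (Corollary \ref{wu}). Torsion corrections to $\Delta$ of a similar
kind were found by Menichi for $S^2$ and by Hepworth for $\mathbb CP^n$.

(4) When $\chi\neq0$ and $M$ is not as in Theorem \ref{cross}, we obtain the
model $Q$, but no presentation of $HH^\bullet(Q)$ by generators and relations.

(5) Several ideas come from elsewhere. The relation $\omega+\chi u$ is analogous
to that of a deformed preprojective algebra \cite{CH}. The Hochschild
cohomology of a complete intersection is described by Jacobian and Hessian data
in \cite{BR}, and this guides \ref{product}. The construction of BV operators
from volume classes is due to Ginzburg \cite{Gi}. The normalization in
\ref{normal} is a formal version of Moser's trick; changes of generators serve
a similar purpose in \cite{Mu}.

\medskip
\noindent Plan of the paper:

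\noindent Section 1: the results on Hochschild cohomology and local systems that
we use.

\noindent Section 2: proof of Theorem \ref{model}.

\noindent Section 3: proof of Theorem \ref{zero}, and the example $SU(3)/SO(3)$.

\noindent Section 4: proof of Theorem \ref{cross}.

\section{String topology and Hochschild cohomology}

\subsection{Conventions}
Gradings are homological, and coefficients are integers unless indicated.
Smale's equivalence $\gamma\mapsto\dot\gamma/\|\dot\gamma\|$ commutes with
rotations, and it respects the products \cite[\S1.2]{CL}. So we work with
$\cL UM$ from now on. In a BV algebra we put
\[
\langle a,b\rangle=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b).
\]
Up to the sign $(-1)^{|a|}$ this is the Gerstenhaber bracket. It is graded
symmetric and a derivation in each variable. Hence $\Delta$ is determined by
its values on ring generators and by the brackets of these generators.

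We write $\Delta^*$ for the operator on $H^*(\cL X;k)$ induced by rotation. It is
a derivation of square zero which commutes with Steenrod operations, and its
image restricts to zero on the constant loops.

\subsection{Volume classes}
For a connected space $X$, Goodwillie \cite{Go} gives an isomorphism
$HH_*(C_*\Omega X)\cong H_*(\cL X)$ which takes Connes' operator $B$ to $\Delta$.

\begin{thm}[Malm {\cite[Theorem 1.1]{Ma}}]\label{malm}
Let $X$ be a closed connected oriented manifold and $k$ a commutative ring. Let
$\nu_X\in HH_{\dim X}(C_*(\Omega X;k))$ correspond to the fundamental class of
the constant loops. The cap product with $\nu_X$, followed by Goodwillie's
isomorphism, is an isomorphism of Gerstenhaber algebras
$HH^\bullet(C_*(\Omega X;k))\cong\bH_*(\cL X;k)$.
\end{thm}

Call $\nu\in HH_{\dim X}$ a \emph{volume class} if $B\nu=0$ and $\nu$ freely
generates $HH_*$ over $HH^\bullet$. The cap product with $\nu$ transports $B$
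to an operator $\Delta_\nu$ on $HH^\bullet$. We fix the overall sign so that
$\Delta_{\nu_X}=\Delta$. Two volume classes are related by $\nu'=\tau\cap\nu$,
where $\tau$ is a unit of degree $0$, and by definition
\begin{equation}\label{change}
\Delta_\nu(\tau)=0,\qquad \Delta_{\nu'}(a)=\tau^{-1}\Delta_\nu(\tau a).
\end{equation}
Thus $\Delta_{\nu'}-\Delta_\nu=\tau^{-1}\langle\tau,-\rangle$ is a derivation,
and all the $\Delta_\nu$ are BV operators with the same bracket.

\subsection{Local systems}\label{local}
By a category we mean a presentable stable $\Z$-linear $\infty$-category.
Functors are $\Z$-linear and preserve colimits. We use four standard facts;
for the first two see \cite[\S\S4.2.3, 4.8.4, 4.8.5]{Lu}.

(a) Let $P$ be a commutative dga, for example $\Z$. The functor
$\Gamma\mapsto(\Mod_\Gamma,\Gamma)$, from $P$-algebras to $P$-linear categories
with a marked object, is fully faithful and preserves pushouts. Forgetting the
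$P$-linear structure of a category preserves colimits.

(b) Endofunctors of $\Mod_\Gamma$ are $\Gamma$-bimodules. Hence, for $i\geq2$,
$\pi_i\Aut(\Mod_\Gamma)$ is the part of degree $i-1$ of $HH^\bullet(\Gamma)$.
Evaluation at the object $\Gamma$ induces the canonical map from this group to
$H_{i-1}(\Gamma)$.

(c) Let $\cD(X)$ be the category of local systems of complexes on a space $X$,
made covariant by $f\mapsto f_!$. The functor $\cD$ preserves homotopy colimits
and takes products to tensor products. If $X$ is connected with base point $b$,
then $(\cD(X),b_!\Z)\simeq(\Mod_{C_*\Omega X},C_*\Omega X)$.

(d) The Hochschild chains of the compact objects of $\cD(X)$ are $C_*(\cL X)$,
naturally in $X$ and compatibly with the circle actions. This is Goodwillie's
theorem without base point: the cyclic nerve of the $\infty$-groupoid $X$ is
$\cL X$.

\section{Chains on the loop space of the unit tangent bundle}

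Let $\cE$ be the family of categories $b\mapsto\cD(U_bM)$ over $M$. By (c),
\[
\cD(UM)\simeq\colim_M\cE .
\]
Since $C_*(\Omega S^{d-1})\simeq T$, each $\cE_b$ is equivalent to $\Mod_T$.

\subsection{The complement of a disc}\label{away}
The manifold $M_0$ has the homotopy type of a $(d-1)$-complex. So there is only
one obstruction to finding two orthonormal vector fields $v_1,v_2$ on it. It is
$w_{d-1}$ for $d$ odd and $\beta w_{d-2}$ for $d$ even. It vanishes if $M$ is
simply connected, by Poincar\'e duality. Massey \cite{M1,M2} proved that on a
closed oriented $d$-manifold $\beta w_{d-2}=0$ if $d$ is even, and $w_{d-1}=0$
if $d\not\equiv1\pmod4$. Thus $v_1,v_2$ exist under our hypothesis. Their
orthogonal complement is the oriented bundle $F$ of rank $d-2$.

\begin{lem}\label{triv}
There is an equivalence $\phi$ from $\cE|_{M_0}$ to the constant family $\Mod_T$
which takes the section $b\mapsto v_1(b)_!\Z$ to the constant section $T$.
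\end{lem}

\begin{proof}
With base point $v_1(b)$, the sphere $U_bM$ is the reduced suspension of the
one-point compactification $S^{F_b}$. The James construction gives an
equivalence of dgas $C_*(\Omega\Sigma X)\simeq T(\widetilde C_*X)$, natural in
the pointed connected space $X$, where $T(-)$ denotes the tensor algebra. The
Thom class of $F$ identifies the local system $b\mapsto\widetilde C_*(S^{F_b})$
with the constant system $\Z[d-2]$. Hence the family of dgas
$b\mapsto C_*(\Omega_{v_1(b)}U_bM)$ is constant with value $T$. Now pass to
modules.
\end{proof}

\subsection{The clutching map}
Fix $b_0\in\partial\mathbb D$. A trivialization of the tangent bundle of
$\mathbb D$ identifies all the fibres over $\mathbb D$ with $U_{b_0}M$.
Composing with $\phi_{b_0}$ we get a trivialization $\phi'$ of
$\cE|_{\mathbb D}$, and a pointed map
\[
g:\partial\mathbb D\to\Aut(\Mod_T),\qquad g_b=\phi'_b\circ\phi_b^{-1}.
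\]

\begin{lem}\label{clutch}
If $d$ is odd, $\pi_{d-1}\Aut(\Mod_T)=0$. If $d$ is even, evaluation at $T$
identifies this group with $\Z u$, and $[g]=\pm\chi u$.
\end{lem}

\begin{proof}
The Hochschild cohomology of the free algebra $T$ is computed by the two-term
complex $\mathrm{ad}:T\to\mathrm{Der}(T)$. In it $u^j$ has degree $j(d-2)$, and
the derivation $u\mapsto u^j$ has degree $(j-1)(d-2)-1$. As $d-2\geq2$, the part
of degree $d-2$ is $\Z u$. It contains no non-zero boundary, and
$[u,u]=(1-(-1)^d)u^2$. Together with (b), this gives the group.

By Lemma \ref{triv}, $g_b(T)=\phi'_b(v_1(b)_!\Z)$. So the evaluation of $g$ at
$T$ is the composite of $v_1:\partial\mathbb D\to S^{d-1}$ with the map
$s\mapsto s_!\Z$ from $S^{d-1}$ to the space of objects of $\cD(S^{d-1})$. The
first map has degree $\pm\chi$ by the Poincar\'e-Hopf theorem. On $\pi_{d-1}$
the second induces the Hurewicz isomorphism
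$\pi_{d-2}(\Omega S^{d-1})\to H_{d-2}(\Omega S^{d-1})=\Z u$.
\end{proof}

\subsection{Proof of Theorem \ref{model}}\label{proofmodel}
If $\chi=0$, then $g$ is null-homotopic and $\phi$ extends to a trivialization
of $\cE$ over $M$. Taking colimits, we obtain an equivalence
\begin{equation}\label{Phi}
\Phi:\cD(UM)\simeq\cD(M)\otimes\Mod_T\simeq\cD(M\times S^{d-1})
\end{equation}
which preserves the marked objects over $b_0$. Hence
$C_*(\Omega UM)\simeq A\otimes T=Q$.

Otherwise $d$ is even, and $T$ is the commutative dga $P=\Z[u]$. Evaluation at
$P$ identifies $\pi_{d-1}$ of the space of $P$-linear automorphisms of $\Mod_P$
with $\Z u$. By Lemma \ref{clutch} we may therefore take $g$ to be a family of
$P$-linear automorphisms. The decomposition $M=M_0\cup\mathbb D$ exhibits
$\cD(UM)$ as the pushout of
\[
\cD(M_0)\otimes\Mod_P\longleftarrow\cD(\partial\mathbb D)\otimes\Mod_P
\longrightarrow\Mod_P ,
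\]
where the left functor comes from the inclusion and the right one from $g$.
Both are $P$-linear and preserve the marked objects. By (a), $C_*(\Omega UM)$ is
the homotopy pushout of the $P$-algebras
\[
A_0\otimes P\longleftarrow P\langle c\rangle\longrightarrow P ,
\]
where $P\langle c\rangle$ is free on a generator of degree $d-2$. The left map
sends $c$ to $\omega$, and the right one sends $c$ to $[g]=\pm\chi u$. This
pushout is obtained from $A_0\otimes P$ by adjoining, freely over $P$, a
generator $z$ with $\delta z=\omega\mp\chi u$. After changing the sign of $u$ if
necessary, it is $Q$.

If $\chi=0$ in $k$, then $Q\otimes k$ is the tensor product of the dgas $A$,
$T$ and $k$. The remaining assertions follow from Theorem \ref{malm}. \qed

\section{Computation of $\Delta$ when $\chi(M)=0$}

\noindent{\bf Strategy of the proof.}
The equivalence \eqref{Phi} respects cup products, cap products and $B$. By
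\eqref{change}, Theorem \ref{zero} holds with
\[
\tau=\Phi_*(\nu_{UM})\in H_{2d-1}(\cL M\times\cL S^{d-1}),
\]
and we have to compute this class. It comes from the constant loops in the
fibres of $UM$, and over $M_0$ these fibres are suspensions. So we first locate
the constant loops in the free loop space of a suspension.

\subsection{Constant loops in a suspension}
For a complex $V$, the Hochschild chains of $T(V)$ split naturally by word
length as $\bigoplus_{j\geq0}G_j(V)$. Here $G_0=\Z$ and
$G_j(V)\simeq C_*(S^1)\otimes_{C_j}V^{\otimes j}$, which is the cone of $1-\rho$
on $V^{\otimes j}$, with $\rho$ the cyclic permutation. The operator $B$ is given
by the norm $1+\rho+\dots+\rho^{j-1}$. For $V=\widetilde C_*X$ this is the
homological form of the splitting of Carlsson and Cohen \cite{CC}, and
\[
G_2(\widetilde C_*X)\simeq\widetilde C_*\big(S^1_+\wedge_{C_2}(X\wedge X)\big).
\]

\begin{lem}\label{const}
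For pointed connected $X$, consider the natural transformation
\[
\widetilde C_*(\Sigma X)\to C_*(\cL\Sigma X)\to G_2(\widetilde C_*X)
\]
given by constant loops and projection. Up to sign, it is naturally homotopic to
the cross product with the fundamental class of $S^1/C_2$, followed by the
diagonal map $(S^1/C_2)_+\wedge X\to S^1_+\wedge_{C_2}(X\wedge X)$.
\end{lem}

\begin{proof}
We first extend the transformation to all pointed spaces. The chains on the
James monoid $JX$ are $T(V)$, where $V=\widetilde C_*X$, and a point of $X$
corresponds to an element of $1+V$. Such elements are invertible in the quotient
$T_{\leq2}(V)$ by the words of length $\geq3$. Since $\Omega\Sigma X$ is the
group completion of $JX$, we get a natural map of dgas
$C_*(\Omega\Sigma X)\to T_{\leq2}(V)$. The part of length $2$ of the Hochschild
chains of $T_{\leq2}(V)$ is $G_2(V)$. This gives the extension.

Let $G$ be any functor from pointed spaces to complexes with $G(*)\simeq0$.
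Natural transformations $\widetilde C_*(\Sigma X)\to G(X)$ are adjoint to
natural pointed maps $X\to\Omega^{\infty+1}G(X)$. As $X=\mathrm{Map}_*(S^0,X)$,
the Yoneda lemma shows that their homotopy classes are classified by their
values in $H_1(G(S^0))$.

For $X=S^0$ the map of dgas is $\Z[s^{\pm1}]\to\Z[v]/(v^3)$, $s\mapsto1+v$. The
constant loops of $S^1$ represent $\pm s^{-1}ds\in HH_1(\Z[s^{\pm1}])$. The part
of length $2$ of $(1+v)^{-1}dv$ is $-v\,dv$, a generator of $H_1(G_2)=\Z$. The
diagonal construction also gives a generator.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}
Let $\cL^vUM$ be the bundle over $M$ with fibres $\cL U_bM$. By (d), its
inclusion in $\cL UM$ induces the canonical map from the colimit of the
Hochschild chains of the $\cE_b$ to the Hochschild chains of $\colim\cE$. This
map is natural in $\cE$. So the trivialization of \ref{proofmodel} gives a
commutative square, compatible with rotations,
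\[
\begin{array}{ccc}
H_*(\cL^vUM)&\stackrel{\cong}{\longrightarrow}&H_*(M\times\cL S^{d-1})\\
\downarrow&&\downarrow\\
H_*(\cL UM)&\stackrel{\Phi_*}{\longrightarrow}&H_*(\cL M\times\cL S^{d-1}).
\end{array}
\]
The constant loops lie in $\cL^vUM$. Write $G_j=G_j(\Z[d-2])$. Then $\tau$ is
the image of a sum of classes
\[
\tau_j\in H_{2d-1}(M;G_j)\cong H^{1-d}(M;G_j),\qquad B\tau_j=0 .
\]
As a cohomology class, $\tau_j$ is the map of local systems on $M$
\[
\Z[d-1]\to C_*(U_bM)\to C_*(\cL U_bM)\to G_j ,
\]
whose first arrow is the fundamental class of the fibre.

For $j\geq1$ the complex $G_j$ has two generators, in degrees $j(d-2)$ and
$j(d-2)+1$. For degree reasons $\tau_0=0$, and $\tau_1$ is determined by its
restriction to one point of $M$. So $\tau_1=[M]\times[S^{d-1}]$ is the unit. If
$j\geq3$, then $j(d-2)>2d-1$ and $\tau_j=0$, except possibly for $d=5$, $j=3$.
In that case $\tau_3\in H_0(M;H_9(G_3))=\Z$, and $B:H_9(G_3)\to H_{10}(G_3)=\Z$
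is multiplication by $\pm3$. So again $\tau_3=0$.

It remains to find $\tau_2$. Let $\lambda$ be the M\"obius line bundle on the
circle $S^1/C_2$, and let $\widetilde\Z$ be the orientation system of
$F\otimes\lambda$. It comes from the circle, and it is trivial exactly when $d$
is even. Poincar\'e duality on the circle gives
\[
G_2\simeq C_*(S^1/C_2;\widetilde\Z)[2d-4],\qquad
H^{1-d}(M;G_2)\cong H^{d-2}(M\times S^1/C_2;\widetilde\Z).
\]
Restriction to $M_0$ is injective on this group, because $H^*(M,M_0)$ is
concentrated in degree $d$. Over $M_0$ the trivialization is that of Lemma
\ref{triv}, so Lemma \ref{const} applies with $X=S^{F_b}$. The diagonal is then
the map of Thom spaces induced by the inclusion
$F\subset F\oplus(F\otimes\lambda)$. By the definition of the Euler class,
\[
\tau_2|_{M_0}=\pm e(F\otimes\lambda).
\]
Let $\sigma$ generate $H^1(S^1/C_2)$. Modulo $2$ this Euler class is
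$w_{d-2}\times1+w_{d-3}\times\sigma$, where $w_i=w_i(F)=w_i(M_0)$.

If $d$ is odd, then $C^*(S^1/C_2;\widetilde\Z)$ is
$\Z\stackrel{2}{\to}\Z$. So the group containing $\tau_2$ is
$H^{d-3}(M;\F_2)$, by the map which reduces modulo $2$ and takes the coefficient
of $\sigma$. Both $\tau_2$ and $\beta(w_{d-3}\times\bar u)$ are sent to
$w_{d-3}$, so they are equal.

If $d$ is even, the classes $1$ and $\sigma$ correspond to $\pm u$ and
$\pm xu^2$. We have $e(F\otimes\lambda)=e(F)\times1+c\times\sigma$, where $c$
comes from $H^{d-3}(BSO(d-2);\Z)$. As $d-3$ is odd, this group is killed by $2$
and injects into the cohomology modulo $2$. Since $Sq^1w_{d-4}=w_{d-3}$, we get
$c=\beta w_{d-4}$. \qed

\subsection{The example of the Wu manifold}

\begin{cor}\label{wu}
For $M=SU(3)/SO(3)$, the BV algebras $\bH_*(\Imm(S^1,M))$ and
$\bH_*(\cL(M\times S^4))$ are not isomorphic, although the underlying
Gerstenhaber algebras are.
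\end{cor}

\begin{proof}
The manifold $M$ is simply connected of dimension $5$, and $H^*(M;\F_2)$ has
basis $1$, $w_2$, $w_3=Sq^1w_2$, $w_2w_3$. Pull these classes back to $\cL M$.
Since $\Delta^*w_2$ has degree one,
\[
\Delta^*(w_3+w_2\,\Delta^*w_2)=Sq^1\Delta^*w_2+(\Delta^*w_2)^2=0 .
\]
Let $\eta$ be the non-zero class in $H^6(\cL S^4;\F_2)$. It is killed by
$\Delta^*$ because $H^5(\cL S^4;\F_2)=0$. So $(w_3+w_2\Delta^*w_2)\times\eta$
vanishes on the image of $\Delta$. Its value on $\tau$ is $w_2w_3[M]=1$. Hence
$1$ is not in the image of $a\mapsto\tau^{-1}\Delta(\tau a)$.

On the other hand $B:H_3(G_1)\to H_4(G_1)$ is bijective. So $1$ is in the image
of $\Delta$ for $S^4$, and therefore for $M\times S^4$.
\end{proof}

\section{Computation of $\bH_*(\cL UM)$ for even spheres and projective spaces}

In this section $M$ is as in Theorem \ref{cross}, so $\chi=N$. Put
$R=\Z[y]/(y^N)$ with $|y|=-m$.

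\medskip
\noindent{\bf Strategy of the proof.}

(1) In \ref{explicit} we make $Q$ explicit. The polynomial $W=y^n(yt+Nu)$
appears as a curvature.

(2) In \ref{koszul} and \ref{product} we identify both $\cB$ and the ring
$HH^\bullet(Q)$ with the Koszul homology of the partial derivatives of $W$.

(3) In \ref{bracket} we compute the BV operator of a volume class which is
homogeneous for an extra grading.

(4) In \ref{normal} we pass from this class to $\nu_{UM}$ by a change of
variables. For $m=n=2$ one coefficient in $\Z/3$ is left, and we show in
\ref{cp2} that it vanishes.

\subsection{The dga $Q$}\label{explicit}
Let $A^{(r)}$ be the free algebra on $a_1,\dots,a_r$, with $|a_i|=im-1$ and
$\delta a_i=-\sum_{0<j<i}a_ja_{i-j}$. It is the dual of the bar construction of
$\Z[y]/(y^{r+1})$. For $r\geq1$ its homology
$\mathrm{Ext}_{\Z[y]/(y^{r+1})}(\Z,\Z)$ is given by the usual periodic
resolution. It is free with basis $t_r^j,\ t_r^ja_1$ $(j\geq0)$, where
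$t_r=\sum_{i+j=r+1}a_ia_j$.

\begin{lem}\label{formal}
If $X$ is a finite simply connected complex with $H^*(X)=\Z[y]/(y^{r+1})$,
$y\in H^m(X)$, then $C_*(\Omega X)\simeq A^{(r)}$.
\end{lem}

\begin{proof}
Let $C^*$ be the normalized cochains of a finite simplicial set with one vertex
which models $X$. The sum $I$ of $C^{>rm}$ and a complement of the cocycles in
$C^{rm}$ is an acyclic differential ideal. A cocycle representing $y$ defines a
quasi-isomorphism $\Z[y]/(y^{r+1})\to C^*/I$. By Eilenberg-Moore duality,
$C_*(\Omega X)$ is the derived endomorphism algebra of the $C^*$-module $\Z$,
which is therefore $A^{(r)}$.
\end{proof}

For $n\geq2$ we may thus take $A_0=A^{(n-1)}$, and $H_{d-2}(A_0)=\Z t_{n-1}$.
The quotient of this group by $[\omega]$ is
$H_{d-2}(\Omega M)=H_{d-2}(A^{(n)})=0$. So we may take $\omega=-t_{n-1}$. For
$n=1$ we take $A_0=\Z$ and $\omega=0$. In both cases we write $a_n=z$. Then
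$Q=\Z[u]\langle a_1,\dots,a_n\rangle$, and its differential is described by one
equation in $\Z[y]\otimes Q$:
\begin{equation}\label{curv}
\delta\ba+\ba^2=y^Nt+Ny^nu,\qquad\text{where}\quad
\ba=\sum_{i=1}^ny^ia_i,\quad t=\sum_{i+j\geq N}y^{i+j-N}a_ia_j .
\end{equation}

Let $\cR=R\otimes\Lambda(x)$, with $|x|=1-d$ and $\delta x=Ny^n$, and let $C$ be
the dual coalgebra. By \eqref{curv}, the element
$\alpha=\ba-xu\in\cR\otimes Q$ satisfies $\delta\alpha+\alpha^2=0$. It defines a
map of dgas $\Omega C\to Q$ from the cobar construction. Give filtration $1$ to
$u$ and to the generators dual to the $xy^j$. This filtration is finite in each
degree. The associated graded map is the standard quasi-isomorphism
$\Omega(C'\otimes C'')\to\Omega C'\otimes\Omega C''$, where $C'$ and $C''$ are
dual to $R$ and $\Lambda(x)$. Hence $\Omega C\to Q$ is a quasi-isomorphism.

F\'elix, Menichi and Thomas \cite[Theorem 1]{FMT} prove that
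$HH^\bullet(\Omega C)\cong HH^\bullet(C^\vee)$ as Gerstenhaber algebras, for
every $\Z$-free differential coalgebra $C=\Z\oplus C_{\geq2}$ of finite type.
The normalized Hochschild cochain algebra of $\cR$ is the twisted tensor product
$\cR\otimes\Omega C$. Its map to the dga
\[
K=(\cR\otimes Q,\ D),\qquad D=\delta+[\alpha,-]=\delta+[\ba,-],
\]
is a quasi-isomorphism, as one sees by filtering by the degree in $\cR$. Thus
\[
\bH_*(\cL UM)\cong HH^\bullet(Q)\cong HH^\bullet(\cR)\cong H_*(K).
\]
A derivation $\theta$ of $\cR$, viewed as a Hochschild cochain, is sent to
$\pm(\theta\otimes1)(\alpha)\in K$.

\subsection{The Koszul complex}\label{koszul}
Let $\cO=\Z[y,t,u]$ and $W=y^Nt+Ny^nu$. Let
$\cK=\cO\otimes\Lambda(\partial_y,\partial_t,\partial_u)$ be the algebra of
polyvector fields, with $|\partial_s|=-|s|-1$ and with differential
$\partial_s\mapsto\partial W/\partial s$ for $s=y,t,u$. The divergence $\dv$
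with respect to $dy\,dt\,du$ is a BV operator on $\cK$ which anticommutes with
the differential. For a vector field $X$, the operator $\langle X,-\rangle$ is
the Lie derivative.

\begin{proposition}\label{HK}
The BV algebra $(H_*(\cK),\dv)$ is $\cB$, with the operator described in Theorem
\ref{cross}.
\end{proposition}

\begin{proof}
Put $\eta=\partial_y-t\partial_u$, so that $q=y\eta-nu\partial_u$. The
differentials of $\partial_t,\partial_u,\eta$ are $y^{n-1}$ times $y^2$, $Ny$,
$nNu$. In particular $p$ and $q$ are cycles.

If $f_1\partial_t+f_2\partial_u+f_3\eta$ is a cycle, then $y$ divides $f_3$.
After subtracting a multiple of $q$ we have $f_3=0$ and $yf_1+Nf_2=0$, so the
cycle is a multiple of $p$. The bivector cycles form a module of rank one. It
contains
\[
pq=Ny\,\partial_t\eta-nNu\,\partial_t\partial_u-y^2\partial_u\eta,
\]
whose coefficients have no common factor, so it equals $\cO\,pq$. No non-zero
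trivector is a cycle. Hence the algebra of cycles is $\cO\otimes\Lambda(p,q)$.
The differentials of $\partial_t\partial_u$, $\partial_u\eta$, $\partial_t\eta$
and $\partial_t\partial_u\eta$ are $y^{n-1}$ times $-yp$, $Nq$, $yq-nup$ and
$-pq$. This gives the presentation. The formulas for the operator follow from
$\dv p=0$, $\dv q=1-n$ and $[p,q]=0$.
\end{proof}

We shall also use the cycle
\[
E=q-tp=y\partial_y-Nt\partial_t-nu\partial_u,\qquad\dv E=-2n .
\]

\subsection{The product}\label{product}

\begin{proposition}\label{ring}
There is an isomorphism of rings $\cB\cong H_*(K)$ which sends $y,t,u$ to the
classes of the same name, $p$ to $-yx$, and $E$ to $y\ba'-nux$, where
$\ba'=\partial\ba/\partial y$.
\end{proposition}

\begin{proof}
In $\Z[y]\otimes Q$ the operator $\delta+[\ba,-]$ kills $\delta\ba+\ba^2$, $y$
and $u$. Since $y$ is not a zero divisor there, \eqref{curv} gives $Dt=0$. Now
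differentiate \eqref{curv} with respect to $y$ and reduce modulo $y^N$. We get
\[
D\ba'=Ny^nt+nNy^{n-1}u\quad\text{in }K.
\]
Let $\cO$ act on $K$ by left multiplication. It follows that
\[
1\mapsto1,\qquad\partial_u\mapsto x,\qquad\partial_y\mapsto\ba',\qquad
\partial_u\partial_y\mapsto x\ba'
\]
defines an $\cO$-linear chain map $\cK/(\partial_t,y^N)\to K$.

Filter both sides by the powers of $(y,u)$. This filtration is finite in each
degree. The associated graded map is the tensor product of
$R[u]\otimes\Lambda(x)$, with zero differential, and of the quasi-isomorphism
\[
\Z[t]\oplus\Z[t]\partial_y\to A^{(n)},\qquad t^j\mapsto t_n^j,\quad
t^j\partial_y\mapsto t_n^ja_1 .
\]
The projection $\cK\to\cK/(\partial_t,y^N)$ is also a quasi-isomorphism, since
$y^N$ is not a zero divisor in $\cO$. We obtain an $\cO$-linear bijection
$\cB\to H_*(K)$ with the stated values.

As $\cB$ is spanned over $\cO$ by $1,p,E,pE$, and $H_*(K)$ is graded
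commutative, three products remain to be checked. First, $(-yx)^2=0$. Second,
$(-yx)(y\ba'-nux)=-y^2x\ba'$ is the image of $pE$. Third,
$(y\ba'-nux)^2=y^2(\ba')^2$. Apply to \eqref{curv} the operator
$\frac12y^2\partial^2/\partial y^2$, which is defined over $\Z$ and preserves the
ideal $(y^N)$. In $K$ this gives
\[
D\big(\tfrac12y^2\ba''\big)+y^2(\ba')^2=\tbinom n2Ny^nu=D\big(\tbinom n2xu\big).
\]
So the image of $E$ has square zero in homology.
\end{proof}

\subsection{The bracket and a homogeneous volume class}\label{bracket}
The dgas $Q$, $\cR$ and $K$ have a second grading, the weight, defined by
$\wt a_i=-i$, $\wt u=-n$, $\wt y=1$, $\wt x=n$. The identifications above respect
it. On $\cB$ the weight is the eigenvalue of the Lie derivative along $E$. For a
homogeneous element $f$ put $h(f)=-|f|-m\wt f$. Then
\[
\begin{array}{c|ccccc}
&y&t&u&p&q,\ E\\ \hline
\wt&1&-N&-n&N&0\\
h&0&2&2&-1&1
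\end{array}
\]
Inspection of the monomials gives the following facts.

\smallskip
$(*)$ \emph{A non-zero homogeneous element has $h\geq-1$. If $h=2s-1$, its weight
is at least $N(1-s)$. If $h=0$ and its weight is $0$, it is an integer.}
\smallskip

In particular the part of degree zero is $\cB_0=\Z\oplus\mathfrak n$, where
$\mathfrak n$ is spanned by the monomials different from $1$. Each of these
contains $y$, $p$ or $q$, so $\mathfrak n$ is a nilpotent ideal of $\cB_0$.

The module $HH_{2d-1}(Q)$ is graded by weight, and it is free over $\cB_0$ on
$\nu_{UM}$. Its quotient by $\mathfrak n$ is $\Z$, and so lies in a single
weight. Let $\nu_0$ be the component of $\nu_{UM}$ of that weight. Then
$\nu_0\in(1+\mathfrak n)\nu_{UM}$, and $B\nu_0=0$ because $B$ preserves weights.
Thus $\nu_0$ is a volume class. The operator $\Delta_0=\Delta_{\nu_0}$ and the
bracket preserve the weight and lower $h$ by one.

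\begin{proposition}\label{homog}
After composing the isomorphism $\cB\cong HH^\bullet(Q)$, if necessary, with the
automorphism $(p,q)\mapsto(-p,-q)$ of $\cB$, we have $\Delta_0=\dv$.
\end{proposition}

\begin{proof}
In this proof $\langle-,-\rangle$ is the bracket of $\Delta_0$. In
$HH^\bullet(\cR)$ the classes $y$ and $p=-yx$ are represented by elements of
$\cR$. Up to sign, $u$ is represented by the derivation $\partial/\partial x$,
and $E$ by the derivation $y\mapsto y$, $x\mapsto nx$ which defines the weight.
Therefore
\[
\langle y,y\rangle=\langle y,p\rangle=\langle p,p\rangle=\langle y,u\rangle
=\langle u,u\rangle=0,\qquad\langle p,u\rangle=cy\quad(c=\pm1),
\]
and $\langle E,f\rangle=\varepsilon\wt(f)f$, with a sign $\varepsilon$
independent of $f$. The automorphism in the statement allows us to assume
$\varepsilon=1$.

By $(*)$, the operator $\Delta_0$ kills $y,t,u,p$, the brackets
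$\langle t,y\rangle$, $\langle t,t\rangle$, $\langle t,u\rangle$ vanish, and
$\kappa=\langle p,t\rangle$ and $\mu=\Delta_0q$ are integers. Using $q=E+tp$,
the relations of $\cB$ give
\begin{align*}
0&=\langle Ny^{n-1}q,\ t\rangle=N(\kappa-N)\,y^{n-1}t,\\
0&=\Delta_0(Ny^{n-1}q)=N(\mu+n-1)\,y^{n-1},\\
0&=\langle y^{n-1}(yq-nup),\ u\rangle=-n(1+c)\,y^nu .
\end{align*}
The elements $y^{n-1}t$ and $y^{n-1}$ have infinite order, and $y^nu$ has order
$N$. Hence $\kappa=N$, $\mu=1-n$ and $c\equiv-1\pmod N$. If $N>2$ then $c=-1$,
and if $N=2$ then $y=-y$. In both cases $\langle p,u\rangle=-y$. So $\Delta_0$
and $\dv$ agree on the generators and give them the same brackets.
\end{proof}

\subsection{Change of variables}\label{normal}
By \eqref{change}, the BV algebra $\bH_*(\cL UM)$ is $\cB$ with the operator
\[
\dv_\tau(a)=\tau^{-1}\dv(\tau a),
\]
for some $\tau\in1+\mathfrak n$ with $\dv\tau=0$. We must show that it is
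isomorphic to $(\cB,\dv)$.

\begin{lem}\label{kernel}
The kernel of $\dv$ on $\cB_0$ is spanned by $1$, by $y^{n-1}u$ and $y^nt$ if
$m=2$, and by $y^nu^2$ if $d=4$.
\end{lem}

\begin{proof}
An element of even degree has the form $f+gpq$ with $f,g\in\cO$. Suppose that
its divergence is zero. As $\cB/(y^{n-1})=\cO/(y^{n-1})\otimes\Lambda(p,q)$, we
have $q(g)+(1-n)g\equiv0$ modulo $y^{n-1}$. Suppose that the term of $g$ of
lowest order in $y$ is $y^jg_j(t,u)\neq0$, with $j\leq n-2$. Then
$(j+1-n-nu\partial_u)g_j=0$. This is impossible, because this operator multiplies
each monomial by a negative integer. So $y^{n-1}$ divides $g$, and $gpq=0$.

A monomial $y^jt^au^b$ with $j\leq n$ has degree zero when
$jm=(a+b)(d-2)+am$, and the left side is at most $d$. If $a+b=1$, then $m$
divides $2$, and we find $y^{n-1}u$ and $y^nt$. If $a+b\geq2$, then $d=4$, and we
find $y^nu^2$.
\end{proof}

If $m>2$ and $d>4$, the lemma gives $\tau=1$ and Theorem \ref{cross} follows.

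For the other cases, let $\widehat\cO$ be the degreewise completion of $\cO$
with respect to $J=(t,u)$. In each degree this is also the $y$-adic completion.
Completing $\cK$ does not change its homology, since it does not change
$\cK/(\partial_t,y^N)$. Lift $\tau$ to an element of $1+J$ of degree zero. Then
$\dv_\tau$ is induced by the divergence with respect to $\tau\,dy\,dt\,du$.

A continuous graded automorphism $\varphi$ of $\widehat\cO$ which fixes $W$
acts on the completed dga $\cK$. By naturality of the divergence, it induces an
isomorphism of BV algebras
\[
(\cB,\dv_\tau)\cong(\cB,\dv_{\tau'}),\qquad
\tau'=\varphi(\tau)\,\mathrm{Jac}(\varphi).
\]
We use two kinds of substitutions:
\begin{align*}
\varphi_f&:(y,t,u)\mapsto\big((1+f)y,\ (1+f)^{-N}t,\ (1+f)^{-n}u\big),
&&f\in J^s,\ s\geq1,\ |f|=0,\\
\psi_g&:(y,t,u)\mapsto(y,\ t+Ng,\ u-yg),&&g\in J^2,\ |g|=|t| .
\end{align*}
They fix $W$. They induce the identity on the associated graded ring of the
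$J$-adic filtration, so they are automorphisms. Their Jacobians satisfy
\[
\mathrm{Jac}(\varphi_f)\equiv1+\dv(fE)\pmod{J^{s+1}},\qquad
\mathrm{Jac}(\psi_g)=1+\dv(gp).
\]

\emph{The case $m=4$, $n=1$.} Here $\tau$ is $1$ or $1+yu^2$, and $2yu^2=0$ in
$\cB$. Since $\dv(yu^2E)=-3yu^2$, the substitution $\varphi_{yu^2}$ changes the
second value into the first.

\emph{The case $m=2$.} Here $n\geq2$, and
\begin{equation}\label{divs}
\begin{gathered}
\dv(y^{n-1}uE)=-(2n+1)y^{n-1}u,\qquad \dv(y^{n-2}u^2p)=-2y^{n-1}u,\\
\dv(y^{n-1}tu\,p)=Ny^{n-1}u-y^nt .
\end{gathered}
\end{equation}
These three elements span the same group as $y^{n-1}u$ and $y^nt$. Take for $f$
an integer multiple of $y^{n-1}u$, and for $g$ an integer combination of
$y^{n-2}u^2$ and $y^{n-1}tu$. Applying $\varphi_f$ and $\psi_g$, we can arrange
that $\tau\equiv1$ modulo $J^2$. If $n>2$, Lemma \ref{kernel} then gives
$\tau=1$ in $\cB$.

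\subsection{The case $m=n=2$}\label{cp2}
We have reached $\tau=1+\gamma y^2u^2$, where $y^2u^2$ has order $3$. The
following lemma completes the proof of Theorem \ref{cross}.

\begin{lem}
The coefficient $\gamma\in\Z/3$ is zero.
\end{lem}

\begin{proof}
Since $\chi=3$, there is a class $\xi\in H^3(UM;\F_3)$ which restricts to a
generator on the fibre $S^3$. On the $7$-manifold $UM$, the operation
$P^1:H^3\to H^7$ is multiplication by $\pm p_1(UM)$, by Wu's theorem (see
\cite[\S19]{MS}). The tangent bundle of $UM$ is stably the pull-back of
$TM\oplus TM$, and $p_1(M)$ is divisible by $3$ by the signature theorem. So
$P^1\xi=0$.

Pull $\xi$ back to $\cL UM$ and put $\zeta=\xi\,(\Delta^*\xi)^2$. Then
\[
\Delta^*\zeta=(\Delta^*\xi)^3=P^1\Delta^*\xi=\Delta^*P^1\xi=0 .
\]
So evaluation of $\zeta$ is a homomorphism $\ell:\cB_0=H_7(\cL UM)\to\F_3$ which
vanishes on the image of $\Delta=\dv_\tau$. Moreover $\ell(1)=0$, because
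$\Delta^*\xi$ vanishes on constant loops.

By \eqref{divs} and $\dv q=-1$, the image of $\dv$ contains $yu$, $y^2t$ and
$1$. Hence the image of $\dv_\tau$ contains $yu$, $y^2t$ and
$\tau^{-1}=1-\gamma y^2u^2$. We conclude that
\[
\ell(1)=\ell(yu)=\ell(y^2t)=0,\qquad\gamma\,\ell(y^2u^2)=0 .
\]
By Lemma \ref{kernel}, the kernel of $\dv_\tau$ on $\cB_0$ is spanned by
$1,yu,y^2t,y^2u^2$. So it suffices to show that $\ell$ is not zero on this
kernel.

The cohomology of $\cL S^3$ is the tensor product of the exterior algebra on
$\xi$ and the divided power algebra on $\Delta^*\xi$. Thus $\zeta$ takes the
value $\pm2\neq0$ on a generator of $H_7(\cL S^3)=\Z$. This generator is the top
class of $G_3$, so it is killed by $\Delta$. Its image under the inclusion
$\cL S^3\to\cL UM$ of the loops in a fibre is the required element.
\end{proof}

\end{document}
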